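\documentclass[a4paper,10pt,notitlepage]{article}

\usepackage[text={16.5cm, 21.9cm},centering]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[unicode]{hyperref}
\usepackage[numbers,comma,square,sort&compress]{natbib}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\abs}[1]{\lvert #1 \rvert}
\newcommand*{\FF}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sharp dilation and concentration inequalities for polynomials on
surfaces of constant curvature: a rotating line solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine how slowly the sublevel sets of a polynomial can grow on the
  plane, the sphere and the hyperbolic plane. If $P$ is a polynomial of degree
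  $n$ in two variables, then raising the level of $\abs{P}$ by the Chebyshev
  factor $T_n(r)$ multiplies the area of the sublevel set by at least $r^2$.
  The same law holds, with $n=2L$, for polynomials of degree $L$ on the
  hyperboloid, and on the sphere until the sublevel set fills it. We also find
  the least share of the energy of a sublevel set that can lie in a subset of
  given relative area. It is determined by the largest Slepian eigenvalue of a
  spherical cap. On the sphere, this second result is proved for levels below
  $1/(L+1)$ times the maximum. Both bounds are attained by radial polynomials.
  The proofs rest on a localization lemma whose needles are balanced pairs of
  opposite rays.
\end{abstract}

\vspace{1em}

\noindent \textbf{Keywords:} Remez inequality, dilation inequality,
concentration problem, localization, spherical cap, Chebyshev polynomial

\noindent \textbf{Mathematics Subject Classification:} 26D05, 41A17, 41A63,
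42C10, 52A40

\section{Introduction}

A polynomial that is small on a set of positive measure cannot be arbitrarily
large elsewhere. The exact form of this principle is due to
Remez~\cite{remez} for an interval, and to Brudnyi and Ganzburg~\cite{brudnyi}
for convex bodies. Many applications require more than a bound on the maximum:
one has to compare the measures of \emph{two} sublevel sets. We call the search
for the best such comparison the \emph{dilation problem}.

For convex bodies and log-concave measures, this problem has been studied by
Bourgain~\cite{bourgain}, Carbery and Wright~\cite{carbery}, Nazarov, Sodin and
Volberg~\cite{nsv}, Bobkov and Nazarov~\cite{bobkov} and
Fradelizi~\cite{fradelizi}. Let $T_n$ be the Chebyshev polynomial, and let
$S(M)$ be the measure of $\{\abs{P}\le M\}$ for a polynomial $P$ of degree $n$
and a log-concave probability measure. The localization method of Lov\'asz and
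Simonovits~\cite{ls} gives
\[
  1-S\bigl(MT_n(r)\bigr)\le \bigl[1-S(M)\bigr]^{(r+1)/2},\qquad r\ge 1 .
\]
Small sublevel sets thus grow at least linearly in $r$. Nothing better is
true in that setting, because a sublevel set may cling to the boundary of the
body.

On a surface without boundary the answer is different, and the usual tools miss
it. Restriction to parallel lines in the plane again gives a factor that is
linear in $r$. On the sphere, estimates have been obtained by restriction to
great circles~\cite{dicke,chen} and by the large sieve~\cite{speckbacher}, but
they do not identify the extremal sets. Exact results are available on the
circle, where Tikhonov and Yuditskii~\cite{tikhonov} found the sharp Remez
inequality and Abreu and Speckbacher~\cite{abreu} recently proved that arcs are
optimal for the concentration of energy (see also~\cite{remezlp} for $L^p$
norms). On the sphere they are available for holomorphic
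polynomials~\cite{frank}, where the logarithm of the modulus satisfies a
subharmonicity inequality that general polynomials lack. We do not know of a
sharp dilation inequality for general polynomials on the plane, the sphere or
the hyperbolic plane.

Our main result, inequality~\eqref{eq:dilation}, solves the dilation problem on
all three surfaces: the correct growth factor is $r^2$. It also determines the
best factor in $\R^d$, for every $d\ge2$ and even degree, to within a factor of
two. Our second result, inequality~\eqref{eq:energy}, is the corresponding sharp
bound for the energy. Its constant comes from Slepian's concentration problem
for a spherical cap~\cite{grunbaum,simons}, whatever the curvature of the
surface.

The new tool is a decomposition of the surface into pairs of opposite rays
which meet the sublevel set in equal amounts. It is generated by a line that
turns about a moving pivot. The rule for the pivot is a continuous relative of
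Lov\'asz's rotating halving line~\cite{lovasz} and of the ``windmill'' problem
of the 2011 International Mathematical Olympiad. The difference is that only
points which have not yet been swept are counted. On each pair of rays, a
rational substitution of the kind introduced by Boole~\cite{boole} reduces the
problem to a radial one.

We note that, on the sphere, the energy inequality is established only for
levels that stay a definite factor below the maximum. We do not decide whether
caps are optimal when the energy is compared with that of the whole sphere.

\section{Preliminaries: polynomials, radial problems and a rational map}
\label{sec:prelim}

We first put the three surfaces into a common planar model. Next we collect the
facts about the radial concentration problem that will be needed. Finally we
attach a rational map to every balanced subset of a line and state its basic
properties. The proofs are gathered in the appendix.

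\subsection{The three surfaces and their polynomials}
\label{sec:model}

\subsubsection{Definitions}

For $k\in\{-1,0,1\}$ and $z=(x,y)\in\R^2$, let
\begin{equation}
  q(z):=1+k\abs{z}^2,\qquad X_k:=\{z: q(z)>0\},\qquad
  \dd\mu:=\frac{\dd x\dd y}{q(z)^2}.
\end{equation}
For $k=0$ this is the plane with its area. For $k=\pm1$, the stereographic map
\begin{equation}
  z\longmapsto \xi=\frac{(2x,\,2y,\,1-k\abs{z}^2)}{q(z)}
  \label{eq:stereo}
\end{equation}
identifies $X_k$ with the unit sphere minus a point, or with one sheet of the
hyperboloid $\xi_3^2-\xi_1^2-\xi_2^2=1$. The spherical or hyperbolic area is
$4\mu$.

For an integer $n\ge1$, we denote by $\FF_n$ the class of functions
\begin{equation}
  F=\frac{p}{q^{\,n}},\qquad
  \text{$p$ a real polynomial of degree at most $2n$},\quad
  p\ge0 \text{ on } X_k ,
\end{equation}
and we write
\begin{equation}
  D(M):=\{z\in X_k: F(z)\le M\}.
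\end{equation}
We think of $F$ as an energy density. If $k=0$ and $P$ is a polynomial of
degree at most $n$, then $\abs{P}^2\in\FF_n$. If $k=\pm1$ and $f$ is a
polynomial of degree at most $L$ in $\xi$, then $\abs{f}^2\in\FF_{2L}$
by~\eqref{eq:stereo}. On the sphere, these $f$ are the functions whose spherical
harmonic expansion is bandlimited to degree $L$. The coefficients of $P$ and $f$
may be real, complex or vector valued.

The natural radial variable is
\begin{equation}
  \varrho:=\frac{\abs{z}^2}{q(z)},\qquad \mu\{\varrho\le v\}=\pi v ,
  \label{eq:rho}
\end{equation}
where $v<1$ if $k=1$. If $H$ is a polynomial of degree at most $n$ that is
non-negative on $[0,\infty)$, then $H(\varrho)\in\FF_n$.

\subsubsection{Restriction to a line}

Let a straight line meet $X_k$, let $z_0$ be its point nearest to the origin,
and let $e$ be a unit vector along it. We always parametrize the line by
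$z=z_0+\sqrt{q(z_0)}\,te$. Then
\begin{equation}
  q(z)=q(z_0)\,q_0(t),\qquad q_0(t):=1+kt^2 .
  \label{eq:line}
\end{equation}
The line meets $X_k$ in the interval $I:=\{t:q_0(t)>0\}$. The restriction of
$F\in\FF_n$, written $F(t)$, is a polynomial of degree at most $2n$ divided by
$q_0(t)^n$. For $k=1$ it has a finite limit $F(\infty)$.

\subsection{The radial concentration problem}
\label{sec:radial}

For an integer $L\ge1$ and $0<\kappa<1$, we define
\begin{equation}
  \delta=\delta_L(\kappa):=\min_H
  \frac{\int_0^\kappa H(v)\dd v}{\int_0^1 H(v)\dd v},\qquad
  \sigma:=\frac{\delta}{\kappa},
  \label{eq:delta}
\end{equation}
where $H$ runs over the non-zero polynomials of degree at most $2L$ that are
non-negative on $[0,1]$. Every minimizer has the form
\begin{equation}
  H_*(v)=c\prod_{j=1}^{L}(v-v_j)^2,\qquad c>0,\quad 0\le v_j\le\kappa .
  \label{eq:minimizer}
\end{equation}
In particular $H=1$ is not a minimizer, so that $0<\sigma<1$. Moreover, every
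admissible $H$ satisfies
\begin{equation}
  \int_0^\kappa H(v)\dd v\ \ge\ \delta\left[\int_0^\eta H(v)\dd v
  +(1-\eta)H(\eta)\right],\qquad \kappa\le\eta\le1,
  \label{eq:truncated}
\end{equation}
and we have the estimate
\begin{equation}
  \sigma\,T_{2L}\bigl(\kappa^{-1/2}\bigr)^2\le (L+1)^2 .
  \label{eq:sigma}
\end{equation}
Relations~\eqref{eq:minimizer}--\eqref{eq:sigma} are proved
in~\ref{sec:proof_radial}.

The constant $\delta$ has a familiar meaning. If $f$ is bandlimited to degree
$L$ on the sphere, the mean of $\abs{f}^2$ over the parallel $\varrho=v$ is an
admissible polynomial in $v$. Conversely, by~\eqref{eq:minimizer},
$H_*(\varrho)$ is the square of a zonal function of degree $L$. Hence
\begin{equation}
  \delta_L(\kappa)=1-\lambda_L(1-\kappa),
  \label{eq:slepian}
\end{equation}
where $\lambda_L(s)$ is the largest eigenvalue of Slepian's concentration
problem for a cap covering the fraction $s$ of the sphere. The polynomial $H_*$
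can therefore be computed from the commuting differential operator of
Gr\"unbaum, Longhi and Perlstadt~\cite{grunbaum,simons}.

\subsection{Balanced sets and their rational maps}
\label{sec:boole}

\subsubsection{Definition}

Fix a line and a \emph{pivot} $t_0\in I$, and put
\begin{equation}
  w(t):=\frac{t-t_0}{q_0(t)^2}.
\end{equation}
Up to a constant factor, $\abs{w(t)}\dd t$ is the measure $\mu$ swept out when
the line turns infinitesimally about the pivot.

Let $J\subset I\setminus\{t_0\}$ be the union of disjoint compact intervals
$J_1,\dots,J_m$ of positive length. We call $J$ \emph{balanced} if it is
non-empty and
\begin{equation}
  \int_J \frac{\sgn(t-t_0)}{q_0(t)}\dd t=0 .
  \label{eq:balance}
\end{equation}
A balanced set has points on both sides of the pivot. We denote by $R(J)$ the
pair of rays that remains of $I$ when the component of $I\setminus J$ containing
$t_0$ is removed.

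Let $\alpha_i$ be the endpoint of $J_i$ nearer to $t_0$, and $\beta_i$ the other
one. We set
\begin{equation}
  Q(t):=\prod_{i=1}^m\frac{t-\beta_i}{t-\alpha_i},\qquad
  \gamma:=\exp\left[k\int_J\frac{s\,\sgn(s-t_0)}{q_0(s)}\dd s\right],\qquad
  u(t):=\frac{\gamma}{\gamma-Q(t)} .
  \label{eq:u}
\end{equation}
For $k=0$ and $t_0=0$, the model case is the limit in which $J$ fills $[-1,1]$
and $u(t)=t^2$.

\subsubsection{Poles and inverse branches}

The purpose of the balance condition is to give $u$ a pole wherever $F$ may have
one:
\begin{equation}
  \begin{aligned}
    &\text{$u$ has a pole at both zeros of $q_0$} &&\text{if } k=\pm1,\\
    &\text{$u$ has a pole of order at least two at $\infty$} &&\text{if } k=0.
  \end{aligned}
  \label{eq:poles}
\end{equation}
Put $Y:=\infty$ if $k\le0$, and $Y:=u(\infty)$ if $k=1$. In the latter case
$1<Y<\infty$. For $0\le v<Y$, the equation $u(t)=v$ has exactly $m$ solutions on
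the Riemann sphere. They are simple and real, and they can be labeled so that
\begin{equation}
  t_i:[0,Y)\to R(J)\ \text{ is smooth},\qquad
  t_i([0,1])=J_i,\qquad
  w_i(v):=w\bigl(t_i(v)\bigr)\,t_i'(v)>0 ,
  \label{eq:branches}
\end{equation}
and the ranges of $t_1,\dots,t_m$ are disjoint. We verify these properties
in~\ref{sec:proof_branches}.

\subsubsection{Summation formula and growth estimate}

Let $F\in\FF_n$ and $A:=\int_J\abs{w(t)}\dd t$. For $0\le v<Y$ we have
\begin{equation}
  \sum_{i=1}^m w_i(v)=A,\qquad
  \sum_{i=1}^m w_i(v)F\bigl(t_i(v)\bigr)=A\,\widetilde F(v),
  \label{eq:sum}
\end{equation}
where $\widetilde F$ is a polynomial of degree at most $n$. Thus $u$ transports
the measure $\abs{w}\dd t$ to a multiple of Lebesgue measure, and it transports
$F$ to a polynomial of the degree that occurs in the radial problem.

If, in addition, $F\le1$ on $J$, then
\begin{subequations}
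\label{eq:growth}
\begin{align}
  F\bigl(t_i(v)\bigr)&\le T_n\bigl(\sqrt v\bigr)^2 \qquad\text{for } 1\le v<Y,
  \label{eq:growth_a}\\
  F(\infty)&\le T_n\bigl(\sqrt Y\bigr)^2 \qquad\text{if } k=1 .
  \label{eq:growth_b}
\end{align}
\end{subequations}
Relations~\eqref{eq:sum} and~\eqref{eq:growth} are proved in~\ref{sec:proof_sum}
and~\ref{sec:proof_growth}.

\section{The dilation and concentration problems for sublevel sets}
\label{sec:main}

We begin with the localization lemma, which reduces an inequality on the surface
to inequalities on balanced sets. We then apply it twice, first to the area of
sublevel sets and then to the energy they contain.

\subsection{Reduction to balanced pairs of rays}
\label{sec:localization}

Let $\Omega\subset X_k$ be open, let $\varphi\ge0$ be continuous on $\Omega$,
and let $\psi\ge0$ be a Borel function on $X_k$. The localization lemma reads as
follows.

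\medskip
\emph{Suppose that, for every line meeting $X_k$, every pivot, and every
balanced set $J$ contained in $\Omega$,
\begin{equation}
  \int_J\varphi\,\abs{w}\dd t\le\int_{R(J)}\psi\,\abs{w}\dd t .
  \label{eq:needle}
\end{equation}
Then}
\begin{equation}
  \int_\Omega\varphi\dd\mu\le\int_{X_k}\psi\dd\mu .
  \label{eq:localization}
\end{equation}

The lines through a fixed point cover the plane once, but they are generally not
balanced. A line that always turns about the median of its intersection with
$\Omega$ is balanced, but it sweeps some points several times, and these would
be counted repeatedly on the right-hand side. We obtain both properties by
discarding every point as soon as it has been swept. What remains of the turning
line is always a pair of opposite rays, and the pivot is chosen so as to balance
these rays. The construction is carried out in~\ref{sec:proof_localization}.

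\subsection{The sharp dilation inequality}
\label{sec:dilation}

We can now state the main result.

\medskip
\emph{Let $F\in\FF_n$, $M>0$ and $r\ge1$. If $k=1$, assume that
$D\bigl(MT_n(r)^2\bigr)$ is a bounded subset of $\R^2$. Then}
\begin{equation}
  \mu\Bigl(D\bigl(MT_n(r)^2\bigr)\Bigr)\ \ge\ r^2\,\mu\bigl(D(M)\bigr).
  \label{eq:dilation}
\end{equation}

To see this, we may take $M=1$. If $F$ is identically $1$, the claim is trivial
for $k\le0$ and the case is excluded for $k=1$. Otherwise $\{F=1\}$ has measure
zero, and we apply~\eqref{eq:localization} with
\[
  \Omega=\{F<1\},\qquad \varphi=r^2,\qquad
  \psi=\text{the indicator function of } D\bigl(T_n(r)^2\bigr).
\]
Let $J\subset\Omega$ be balanced. For $k=1$, the boundedness assumption gives
$F(\infty)\ge T_n(r)^2$, so $Y\ge r^2$ by~\eqref{eq:growth_b}. For $k\le0$ this
is automatic. The intervals $t_i([0,r^2))$ are disjoint subsets of $R(J)$, and
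$\psi=1$ on them by~\eqref{eq:growth_a}. The first identity in~\eqref{eq:sum}
therefore yields
\[
  \int_{R(J)}\psi\,\abs{w}\dd t\ \ge\ \sum_{i=1}^m\int_0^{r^2}w_i(v)\dd v
  =r^2A=\int_J\varphi\,\abs{w}\dd t .
\]
This is~\eqref{eq:needle}, and~\eqref{eq:dilation} follows.

The inequality is sharp for all $n$, $r$ and $k$. Indeed, $T_n(\sqrt v)^2$ is a
polynomial of degree $n$ in $v$, so
\begin{equation}
  F=T_n\bigl(\sqrt{\varrho/\varrho_0}\bigr)^2
  \label{eq:extremal}
\end{equation}
belongs to $\FF_n$. Its sublevel sets are $D(1)=\{\varrho\le\varrho_0\}$ and
$D(T_n(r)^2)=\{\varrho\le r^2\varrho_0\}$, and~\eqref{eq:rho} gives equality
(for $k=1$, whenever $r^2\varrho_0<1$). For $n=2L$, the
function~\eqref{eq:extremal} is the square of the real polynomial
$T_L(2\varrho/\varrho_0-1)$.

\subsubsection{Euclidean spaces}

Let $P$ be a polynomial of degree at most $n$ on $\R^d$, $d\ge2$.
Applying~\eqref{eq:dilation} to $\abs{P}^2$ on a family of parallel planes and
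integrating, we find
\begin{equation}
  \vol\bigl\{\abs{P}\le T_n(r)\bigr\}\ \ge\ r^2\vol\bigl\{\abs{P}\le1\bigr\}.
  \label{eq:euclid}
\end{equation}
For $d=2$ and $n=2L$, equality holds for $P=T_L(2E-1)$, where $E$ is any
positive definite quadratic form. In dimension $d$, take
$P(z)=T_L(\abs{z}^2-c)$. Since $T_{2L}(r)=T_L(2r^2-1)$, the two sets
in~\eqref{eq:euclid} are spherical shells whose volume ratio tends to $2r^2-1$
as $c\to\infty$. For even $n$, the best factor in~\eqref{eq:euclid} thus lies
between $r^2$ and $2r^2-1$ in every dimension $d\ge2$.

\subsubsection{Bandlimited functions and vector fields on the sphere}

Let $f$ be bandlimited to degree $L\ge1$, and let $S(M)$ be the fraction of the
sphere on which $\abs{f}\le M$. We take a maximum point of $\abs{f}$ as the
point omitted by~\eqref{eq:stereo}. Every sublevel set is then either the whole
sphere or bounded in the planar model. Hence
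\begin{equation}
  S\bigl(MT_{2L}(r)\bigr)\ \ge\ \min\bigl\{1,\ r^2S(M)\bigr\},\qquad
  M>0,\quad r\ge1 .
  \label{eq:sphere}
\end{equation}
For each value of $S(M)$ in $(0,1)$, the zonal polynomial
$f=MT_L(2\varrho/S(M)-1)$ gives equality for all $r$ simultaneously. The single
value $r=S(M)^{-1/2}$ gives the Remez-type bound
$\max\abs{f}\le MT_L(2/S(M)-1)$, whereas~\eqref{eq:sphere} controls the entire
distribution of $\abs{f}$ above the level $M$.

Inequality~\eqref{eq:sphere} also holds when $f$ is a combination of vector
spherical harmonics of degree at most $L$, because $\abs{f}^2$ then has degree
at most $2L$ by the Clebsch--Gordan rule. We do not claim sharpness within the
class of tangential fields.

\subsection{The sharp concentration inequality}
\label{sec:energy}

Our second result compares the energy in a sublevel set with the energy in an
arbitrary part of it.

\medskip
\emph{Let $F\in\FF_{2L}$ and $M>0$, and suppose that $D=D(M)$ has finite
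positive measure. If $k=1$, assume that $D\bigl((L+1)^2M\bigr)$ is a bounded
subset of $\R^2$. Then every measurable $K\subset D$ with
$\mu(K)=\kappa\,\mu(D)$, $0<\kappa<1$, satisfies}
\begin{equation}
  \int_KF\dd\mu\ \ge\ \delta_L(\kappa)\int_DF\dd\mu .
  \label{eq:energy}
\end{equation}

By~\eqref{eq:slepian}, this says that a part of $D$ of relative area $s$ holds
at most the fraction $\lambda_L(s)$ of the energy in $D$. For a bandlimited
function $f$ on the sphere, it applies to $D=\{\abs{f}\le a\}$ whenever
$a<\max\abs{f}/(L+1)$.

We again take $M=1$. It suffices to show that
\begin{equation}
  \int_{X_k}(\sigma-F)_+\dd\mu\ \le\ \delta\int_{X_k}(1-F)_+\dd\mu .
  \label{eq:lagrange}
\end{equation}
Indeed, the left-hand side is at least $\sigma\mu(K)-\int_KF\dd\mu$, the
right-hand side equals $\delta\mu(D)-\delta\int_DF\dd\mu$, and
$\sigma\mu(K)=\delta\mu(D)$.

We apply~\eqref{eq:localization} with $\Omega=\{F<\sigma\}$, $\varphi=\sigma-F$
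and $\psi=\delta(1-F)_+$. Let $J\subset\Omega$ be balanced. If $k=1$, our
assumption and~\eqref{eq:sigma} give
\[
  F(\infty)\ge(L+1)^2\ge\sigma\,T_{2L}\bigl(\kappa^{-1/2}\bigr)^2 ,
\]
and~\eqref{eq:growth_b}, applied to $F/\sigma$, shows that $Y\ge1/\kappa$. This
last inequality therefore holds for all $k$.

Put $H(v):=\widetilde F(v/\kappa)$. By~\eqref{eq:sum}, $H$ is a polynomial of
degree at most $2L$, and for $0\le v<1$ the value $H(v)$ is a convex combination
of the values $F(t_i(v/\kappa))$. Consequently $H\ge0$ on $[0,1]$ and
$H\le\sigma<1$ on $[0,\kappa]$. Let $\eta\in[\kappa,1]$ be the first point at
which $H=1$, or $\eta=1$ if there is no such point. In both cases
$(1-\eta)H(\eta)=1-\eta$, so~\eqref{eq:truncated} becomes
\begin{equation}
  \int_0^\kappa(\sigma-H)\dd v=\delta-\int_0^\kappa H\dd v
  \ \le\ \delta\int_0^\eta(1-H)\dd v .
  \label{eq:radial_step}
\end{equation}
We multiply by $A/\kappa$ and return to the variable $t$ by means
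of~\eqref{eq:branches} and~\eqref{eq:sum}:
\[
  \int_J(\sigma-F)\abs{w}\dd t
  \ \le\ \delta\sum_{i=1}^m\int_{t_i([0,\eta/\kappa))}(1-F)\abs{w}\dd t
  \ \le\ \delta\int_{R(J)}(1-F)_+\abs{w}\dd t .
\]
This verifies~\eqref{eq:needle} and completes the proof of~\eqref{eq:energy}.

The constant is attained for all $L$, $\kappa$ and $k$. Let
$F=H_*(\varrho/\varrho_0)$ and $M=H_*(1)$, where for $k=1$ we take $\varrho_0$
so small that the boundedness assumption holds. By~\eqref{eq:minimizer}, $H_*$
is strictly increasing on $[\kappa,\infty)$. In the variable
$v=\varrho/\varrho_0$ we therefore have $D=[0,1]\setminus B$, where
$B=\{v\in[0,\kappa]:H_*(v)>M\}$. Let $b$ be the length of $B$. The set
$K=[0,\kappa+(1-\kappa)b]\setminus B$ has relative measure $\kappa$ in $D$, and
\[
  \int_KH_*\dd v-\delta\int_DH_*\dd v
  \le(1-\kappa)bM-(1-\delta)\int_BH_*\dd v\le(\delta-\kappa)bM .
\]
Since $\delta<\kappa$, inequality~\eqref{eq:energy} forces $b=0$. Thus $K$ and
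$D$ are concentric disks, and equality holds in~\eqref{eq:energy}.

\section{Concluding remarks}

We have shown that, on each of the three model surfaces, radial Chebyshev
polynomials have the most slowly growing sublevel sets. Under the stated
restriction on the sphere, radial Slepian polynomials also distribute their
energy within a sublevel set most unevenly. No regularity, connectedness or
symmetry of the sets was assumed. Both results come from one reduction. The
rotating line supplies balanced pairs of rays, and balance is what allows a
rational map to fold the two rays onto one while halving the degree.

Three questions are left open. We have exhibited extremal polynomials but have
not classified them. The exact factor in~\eqref{eq:euclid} is unknown to us for
$d\ge3$. Finally, removing the factor $(L+1)^2$ from the spherical hypothesis
of~\eqref{eq:energy} would show that caps maximize the first Slepian eigenvalue
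among all regions of given area. Our argument does not reach this statement,
because the real branches $t_i$ may then end before the point $\eta$
in~\eqref{eq:radial_step} is reached.

\appendix

\section{Proofs}

\subsection{Proof of relations
\texorpdfstring{\eqref{eq:minimizer}--\eqref{eq:sigma}}{for the radial problem}}
\label{sec:proof_radial}

\begin{proof}
We use the classical device of moving zeros. Let $\nu$ be a non-zero finite
positive measure on $[\kappa,1]$, and consider the ratio
\begin{equation}
  \frac{\int H\dd\nu}{\int_0^\kappa H\dd v}
  \label{eq:ratio}
\end{equation}
for the polynomials admitted in~\eqref{eq:delta}. By compactness it attains a
positive maximum. Write a maximizer as $H=H_1H_2$, where the monic polynomial
$H_1$ collects the zeros of $H$ in $[0,\kappa]$ with their multiplicities. The
zeros in $(0,\kappa]$ have even multiplicity, so $H_1\ge0$ on $[0,\infty)$ and
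$H_2>0$ on $[0,\kappa]$.

Suppose that $\deg H_1<2L$. For small $\varepsilon>0$, the polynomial
$H+\varepsilon(v-\kappa)H_1$ is admissible. It has a strictly smaller
denominator in~\eqref{eq:ratio} and a numerator that is at least as large, which
is a contradiction. Hence $H$ has $2L$ zeros in $[0,\kappa]$. As their number is
even, a zero at the origin also has even multiplicity. Every maximizer is
therefore of the form~\eqref{eq:minimizer}. The choice $\dd\nu=\dd v$ proves the
claim about~\eqref{eq:delta}.

Next let $\nu$ be Lebesgue measure on $[\kappa,\eta]$ plus a mass $1-\eta$ at
$\eta$. A maximizer $H$ is increasing on $[\kappa,1]$, so
\[
  \int H\dd\nu\le\int_\kappa^1H\dd v\le\frac{1-\delta}{\delta}\int_0^\kappa H\dd v .
\]
The ratio~\eqref{eq:ratio} is thus at most $(1-\delta)/\delta$ for every
admissible $H$. This is equivalent to~\eqref{eq:truncated}.

Finally, let $P(v)=T_L(2v/\kappa-1)$. Then $\int_0^\kappa P^2\dd v\le\kappa$ and
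$P(1)=T_{2L}(\kappa^{-1/2})$. The orthonormal Legendre polynomial of degree $l$
on $[0,1]$ takes the value $\sqrt{2l+1}$ at $v=1$, so the Cauchy--Schwarz
inequality gives $P(1)^2\le(L+1)^2\int_0^1P^2\dd v$. Inserting $H=P^2$
into~\eqref{eq:delta}, we obtain~\eqref{eq:sigma}.
\end{proof}

\subsection{Proof of properties
\texorpdfstring{\eqref{eq:poles} and \eqref{eq:branches}}{of the rational map}}
\label{sec:proof_branches}

\begin{proof}
For $t\in\C\setminus J$ we have
\[
  Q(t)=\exp\int_J\frac{\sgn(s-t_0)}{s-t}\dd s .
\]
If $k=\pm1$ and $q_0(\zeta)=0$, then $1/(s-\zeta)=k(s+\zeta)/q_0(s)$, and
\eqref{eq:balance} gives $Q(\zeta)=\gamma$. If $k=0$, then $\gamma=1$, and
\eqref{eq:balance} gives $Q(t)=1+O(t^{-2})$ as $t\to\infty$. This
proves~\eqref{eq:poles}.

The rational functions $Q$ and $u$ have degree $m$. We have $u(\alpha_i)=0$ and
$u(\beta_i)=1$. In the interior of $J_i$ the function $Q$ is negative, so
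$0<u<1$ there. Hence $u$ maps $J_i$ onto $[0,1]$. On $\R\setminus J$ the
function $Q$ is positive.

Let $U_i$ be the component of $I\setminus J$ that has $\beta_i$ as an endpoint.
The sets $J_i\cup U_i$ are disjoint and lie in $R(J)$. We claim that $u$ takes
every value $v\in(1,Y)$ on each $U_i$, that is, that $Q$ takes the value
$\gamma(1-1/v)$ there. Recall that $Q(\beta_i)=0$.

All but two of the $U_i$ end at some $\alpha_j$. There $Q\to+\infty$, so the
claim holds, and each of these $m-2$ intervals contains a pole of $u$. The other
two intervals extend to the ends of $I$. For $k\le0$, the function $Q$ tends to
$\gamma$ at these ends, and the claim holds again.

For $k=1$, the $m-2$ real poles and the two zeros of $q_0$ account for all $m$
poles of $u$. Thus $Q\ne\gamma$ on the two outer intervals and at $\infty$. It
follows that $Q(\infty)=1<\gamma$ and $Y=\gamma/(\gamma-1)\in(1,\infty)$. On
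each outer interval $Q$ takes all values in $(0,1)$, which proves the claim.

For every $v\in[0,Y)$ we have now found a solution $t_i(v)$ of $u(t)=v$ in each
of the $m$ sets $J_i\cup U_i$. Since $u$ has degree $m$, these are all the
solutions, and they are simple. By the implicit function theorem $t_i$ is smooth
and $t_i'\ne0$. As $t_i(0)=\alpha_i$ and $t_i(1)=\beta_i$, the point $t_i(v)$
moves away from the pivot. Hence $t_i'$ has the sign of $w(t_i)$.
\end{proof}

\subsection{Proof of summation formula\texorpdfstring{~\eqref{eq:sum}}{}}
\label{sec:proof_sum}

\begin{proof}
Fix $v\in[0,Y)$ and consider the rational differential
\[
  \frac{F(t)\,w(t)}{u(t)-v}\dd t .
\]
Its residue at $t_i(v)$ is $w_i(v)F(t_i(v))$. Its other possible poles are the
two zeros of $q_0$ if $k=\pm1$, and $\infty$ if $k=0$. (For $k=\pm1$ it is
regular at $\infty$, because $Fw=O(t^{-3})$ and $u(\infty)\ne v$.)
By~\eqref{eq:poles}, near each of these poles it has the expansion
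\[
  \sum_{j\ge0}v^j\,\frac{F(t)\,w(t)}{u(t)^{j+1}}\dd t .
\]
If $k=\pm1$, then $Fw$ has a pole of order at most $n+2$, while $u^{-j-1}$
vanishes to order at least $j+1$. If $k=0$, then $Fwu^{-j-1}=O(t^{2n-2j-1})$. In
both cases the terms with $j>n$ have no residue. The residue theorem now shows
that $\sum_iw_i(v)F(t_i(v))$ is a polynomial in $v$ of degree at most $n$.

The same argument with $F=1$ and $n=0$ shows that $\sum_iw_i(v)$ is constant.
Integration over $0\le v\le1$ identifies the constant as $A$.
\end{proof}

\subsection{Proof of growth estimate\texorpdfstring{~\eqref{eq:growth}}{}}
\label{sec:proof_growth}

\begin{proof}
The argument is of Bernstein--Walsh type. Let $\mathcal G$ be the Green function
of $\C\setminus[0,1]$ with pole at infinity, extended by zero to $[0,1]$. It is
continuous and subharmonic on $\C$, harmonic off $[0,1]$, and equal to
$\log\abs{\zeta}+O(1)$ for large $\abs{\zeta}$. For $v\ge1$ we have
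$\mathcal G(v)=2\operatorname{arcosh}\sqrt v$. Define
\[
  \Theta(t):=\mathcal G\bigl(F(t)\bigr)-n\,\mathcal G\bigl(u(t)\bigr).
\]
We know that $u^{-1}([0,1])=J$. By~\eqref{eq:poles}, every pole of $F$ is a pole
of $u$, and $F/u^n$ is bounded near each pole of $u$. Hence $\Theta$ is
subharmonic on the Riemann sphere outside $J$ and the poles of $u$, and it is
bounded above near those poles. Isolated singularities of this kind are
removable for subharmonic functions~\cite[Chap.~3]{ransford}.

On $J$, both $F$ and $u$ take their values in $[0,1]$, so $\Theta$ tends to zero
there. By the maximum principle $\Theta\le0$. At a point where $u=v\ge1$ and
$F\ge1$, this reads
$\operatorname{arcosh}\sqrt F\le n\operatorname{arcosh}\sqrt v$, that is,
$F\le T_n(\sqrt v)^2$. If $F<1$, the same bound is trivial. The points
$t=t_i(v)$ and $t=\infty$ give~\eqref{eq:growth}.
\end{proof}

\subsection{Proof of localization
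inequality\texorpdfstring{~\eqref{eq:localization}}{}}
\label{sec:proof_localization}

\begin{proof}
By monotone convergence, it suffices to bound $\int_K\varphi\dd\mu$, where
$K\subset\Omega$ is a finite union of closed disks. Choose $R$ with
$K\subset[-R,R]^2$, and let $g$ equal $1/q$ on $K$ and zero elsewhere. For a
line $\ell$, written as $y=\ell(x)$, put
\[
  G^+(\ell,x):=\int_x^\infty g\bigl(\tau,\ell(\tau)\bigr)\dd\tau,\qquad
  G^-(\ell,x):=\int_{-\infty}^x g\bigl(\tau,\ell(\tau)\bigr)\dd\tau .
\]
These functions lie between $0$ and $C_0:=2R\sup g$. A line meets $\partial K$
in finitely many points, so by dominated convergence they are jointly continuous
in $x$ and the coefficients of $\ell$.

\emph{Step 1: the rotating line.}
Fix $\Lambda>0$, $\varepsilon>0$ and an integer $N\ge2$, and set
$\Delta:=2\Lambda/N$. Given $c_0\in[-\Lambda R,\Lambda R]$, we construct lines
$\ell_j(x)=(-\Lambda+j\Delta)x+c_j$, $0\le j\le N$, and pivot abscissas
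$x_j\in[-R,R]$, $0\le j<N$, related by
\begin{equation}
  \ell_{j+1}(x)=\ell_j(x)+\Delta\,(x-x_j).
  \label{eq:recursion}
\end{equation}
For $i<j$, the lines $\ell_i$ and $\ell_j$ then cross at the arithmetic mean of
$x_i,\dots,x_{j-1}$. Let $a_j$ and $b_j$ be the least and the greatest of these
means over $i<j$, with the convention $a_0=R$, $b_0=-R$. We define $x_j$ as the
solution of
\begin{equation}
  G^+\bigl(\ell_j,\max\{x,b_j\}\bigr)-G^-\bigl(\ell_j,\min\{x,a_j\}\bigr)
  =\varepsilon x .
  \label{eq:pivot}
\end{equation}
The left-hand side is continuous and non-increasing in $x$. It is non-negative
at $x=-R$ and non-positive at $x=R$. Hence $x_j$ exists and is unique, and by
induction it depends continuously on $c_0$.

The quantity $c_0+c_N=2c_0-\Delta\sum_jx_j$ is non-negative for $c_0=\Lambda R$
and non-positive for $c_0=-\Lambda R$. We may therefore choose $c_0$ so that
\begin{equation}
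  \ell_N=-\ell_0 .
  \label{eq:closing}
\end{equation}
Write $A_j:=\min\{x_j,a_j\}$ and $B_j:=\max\{x_j,b_j\}$. The means that define
$a_{j+1}$ and $b_{j+1}$ are $x_j$ itself and convex combinations of $x_j$ with
the means that define $a_j$ and $b_j$. Thus
\begin{equation}
  A_j\le a_{j+1}\le x_j\le b_{j+1}\le B_j .
  \label{eq:order}
\end{equation}

For $0\le s\le\Delta$, let $\ell_{j,s}(x):=\ell_j(x)+s(x-x_j)$. Let $\omega_N$
be the supremum of $\abs{G^\pm(\ell_{j,s},x)-G^\pm(\ell_j,x)}$ over both signs,
all $j$ and $s$, and $\abs{x}\le R$. These lines have slopes in
$[-\Lambda,\Lambda]$ and intercepts in $[-3\Lambda R,3\Lambda R]$. By uniform
continuity, $\omega_N\to0$ as $N\to\infty$ with $\Lambda$ fixed.

\emph{Step 2: the total motion of the pivot.}
Let $g_j^+:=G^+(\ell_j,B_j)$ and $g_j^-:=G^-(\ell_j,A_j)$, so that
$g_j^+-g_j^-=\varepsilon x_j$. We claim that
\begin{equation}
  g_{j+1}^\pm\ge g_j^\pm-\omega_N,\qquad 0\le j\le N-2 .
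  \label{eq:monotone}
\end{equation}
If $x_{j+1}\le b_{j+1}$, then $B_{j+1}=b_{j+1}\le B_j$, and the claim for $g^+$
follows at once. If $x_{j+1}>b_{j+1}$, then~\eqref{eq:order} gives $x_{j+1}>x_j$
and $A_{j+1}=a_{j+1}\ge A_j$. Therefore
\[
  g_{j+1}^+=g_{j+1}^-+\varepsilon x_{j+1}
  \ge g_j^--\omega_N+\varepsilon x_j=g_j^+-\omega_N .
\]
The claim for $g^-$ follows by exchanging left and right.

By~\eqref{eq:monotone}, each of the sequences $g_j^\pm$ has total variation at
most $C_0+2N\omega_N$. Consequently
\begin{equation}
  V:=\sum_{j=0}^{N-2}\abs{x_{j+1}-x_j}\le\frac{2(C_0+2N\omega_N)}{\varepsilon},
  \qquad\text{so that}\qquad \Delta\cdot V\to0\quad(N\to\infty).
  \label{eq:variation}
\end{equation}

\emph{Step 3: disjoint sectors that almost cover $K$.}
For $0\le j<N$, define
\[
  S_j^+:=\{x>B_j,\ \ell_j(x)<y<\ell_{j+1}(x)\},\qquad
  S_j^-:=\{x<A_j,\ \ell_{j+1}(x)<y<\ell_j(x)\}.
\]
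A point of $S_j^+$ lies above $\ell_0,\dots,\ell_j$ and below $\ell_{j+1}$. For
$S_j^-$ the positions are reversed. The $2N$ sectors are therefore pairwise
disjoint.

Consider a point $(x,y)\in K$ that lies on none of the lines $\ell_j$. If it is
on the same side of $\ell_0$ and $\ell_N$, then $\abs{y}>\abs{\ell_0(x)}$
by~\eqref{eq:closing}. Such points occupy a Euclidean area of at most
$2R^2/\Lambda$.

Otherwise there is a first index $j$ at which the point changes sides. Suppose
that it lies above $\ell_0,\dots,\ell_j$ and below $\ell_{j+1}$. Then
$\ell_{j+1}(x)>\ell_i(x)$ for all $i\le j$, which means $x>b_{j+1}$. The point
thus belongs to $S_j^+$ unless $b_{j+1}<x\le B_j$. The exceptional points occupy
an area of at most $2R\Delta(B_j-b_{j+1})$. By~\eqref{eq:order} we have
$B_j-b_j\le\abs{x_j-x_{j-1}}$ for $j\ge1$, and hence
\[
  \sum_{j=0}^{N-1}(B_j-b_{j+1})=B_0-b_N+\sum_{j=1}^{N-1}(B_j-b_j)\le2R+V .
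\]
The other change of sides is treated in the same way. The part of $K$ outside
the sectors therefore has Euclidean area at most
\begin{equation}
  \mathcal E:=\frac{2R^2}{\Lambda}+4R\Delta\,(2R+V).
  \label{eq:uncovered}
\end{equation}

\emph{Step 4: integration over the rays.}
Fix $j$ and $0<s<\Delta$. Let $W$ consist of the two rays $x>B_j$ and $x<A_j$ on
the line $\ell_{j,s}$. By~\eqref{eq:pivot}, the integrals of $g\dd x$ over these
rays differ by at most $\varepsilon R+2\omega_N$.

The set $K\cap W$ is a finite union of intervals. We discard its isolated
points, shorten the intervals slightly to make them compact, and then trim the
heavier side until the two integrals agree. This removes a mass of at most
$2(\varepsilon R+2\omega_N)$ with respect to $g\dd x$. It leaves a set $J$ that
is either empty or, by~\eqref{eq:line}, balanced about the pivot with abscissa
$x_j$. In the latter case $R(J)\subset W$.

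On this line, $\abs{w}\dd t$ is a constant multiple of
$\abs{x-x_j}\,q^{-2}\dd x$. With $C_1:=4R\max_K(\varphi/q)$,
hypothesis~\eqref{eq:needle} therefore gives
\[
  \int_{K\cap W}\varphi\,\frac{\abs{x-x_j}}{q^2}\dd x
  \le\int_{X_k\cap W}\psi\,\frac{\abs{x-x_j}}{q^2}\dd x
  +C_1(\varepsilon R+2\omega_N).
\]
As $s$ runs over $(0,\Delta)$, the rays sweep out $S_j^+\cup S_j^-$ exactly
once, and $\dd x\dd y=\abs{x-x_j}\dd x\dd s$. We integrate in $s$, sum over $j$
and use Step~3:
\[
  \int_K\varphi\dd\mu\le\int_{X_k}\psi\dd\mu
  +2\Lambda C_1(\varepsilon R+2\omega_N)
  +\mathcal E\max_K\frac{\varphi}{q^2}.
\]
Now let $N\to\infty$, then $\varepsilon\to0$, and finally $\Lambda\to\infty$.
By~\eqref{eq:variation} and~\eqref{eq:uncovered}, both error terms tend to zero.
\end{proof}

\end{document}
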